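# An exact anomalous commutator and its sum rules in three-flavor QCD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate equal-time commutators of the gauge-invariant singlet axial charge in QCD with $N$ colors and $\ell$ flavors, taking the Bjorken–Johnson–Low limit to all orders in the coupling. The anomalous operator terms proposed earlier for the $U(1)$ problem vanish in this limit, but the canonical algebra is not restored. The commutator with the spin-two part of $E^iB^j$ is zero for $\ell<N$ and infinite for $\ell>N$. For $\ell=N$ it is a finite multiple of the energy-momentum tensor, with coefficient $24/(25\pi)$ for three colors. This gives two sum rules whose right-hand sides are entirely anomalous and contain no unknown condensate.

## 1. Introduction

Equal-time commutators turn short-distance information into sum rules, and it has been known since Schwinger's work [1] that the canonical rules can give them incorrectly. The prescription of Bjorken, Johnson and Low (BJL) [2] defines them instead through the high-energy limit of a time-ordered product. In electrodynamics it shows that the axial charge does not commute with the electric field [3].

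Building on Wilson and Crewther [4], Muniain and Wudka [5] combined this prescription with the operator product expansion (OPE) and applied it to the singlet axial charge $Q_5$ of QCD. They found three non-canonical coefficients, computed them at lowest order, and argued that they change the topological susceptibility by an undetermined factor $1-\lambda$. They did not take the limit with a running coupling.

Later work suggests that such terms do not survive. The OPE of two topological densities is known to three loops for the gluon condensate [6], and to two loops in hot Yang–Mills theory [7]. Its operator terms decrease logarithmically. The Ward identity for the susceptibility has been derived with the short-distance singularities under control, and it needs no correction [8]. Huang and Lissia [9] showed that a one-loop exponent decides whether a thermal spectral moment is zero, finite or infinite. Their non-zero QCD examples involve conserved currents.

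It is therefore natural to ask whether $Q_5$ has any finite, operator-valued anomalous commutator beyond those dictated by the anomaly equation. We show that it does. Let $U^{ij}=E^{\langle i}B^{j\rangle}$, where color is summed and the brackets denote the symmetric traceless part. Canonically this gluon operator commutes with every quark current. For three colors and three flavors of arbitrary mass, the operator $\hat U=\lim_{\mu\to\infty}U(\mu)/\alpha(\mu)$ is finite, and

$$
i\,[\,J_5^0(0,\mathbf x),\,\hat U^{ij}(0)\,]=\frac{24}{25\pi}\;T^{\langle ij\rangle}(0)\,\delta^3(\mathbf x). \tag{1.1}
$$

Here $T^{\mu\nu}$ is the total energy-momentum tensor, and the coefficient has no corrections. The mechanism is a cancellation between a power of the coupling and an anomalous dimension, as in the gluon contribution to the proton's axial charge [10]. We know of no earlier statement of (1.1) or of the sum rules that follow from it.

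Section 2 sets up the method, and section 3 tests it on cases with known answers. Section 4 evaluates the commutators of Ref. [5]. Equation (1.1) is derived in section 5 and the sum rules in section 6. Section 7 contains our conclusions, and the appendix extends the calculation to all even spins.

## 2. Description of the method

We take $SU(N)$ with $\ell\geq1$ flavors and $\alpha=g^2/4\pi$, where

$$
\frac{d\alpha}{d\ln\mu^2}=-\frac{\beta_0}{4\pi}\alpha^2+O(\alpha^3),\qquad \beta_0=\frac{11N-2\ell}{3}>0 .
$$

The fields $\mathbf E$ and $\mathbf B$ are canonically normalized, and $\mathcal O(\mu)$ denotes an operator renormalized at $\mu$ in a mass-independent scheme. As in Refs. [5, 9], we assume that the OPE holds at large spacelike momentum, with coefficients given asymptotically by perturbation theory. Matrix elements are never expanded in the coupling.

The anomalous dimension of the singlet current starts at order $\alpha^2$, so $J_5^\mu(\mu)$ has a finite limit as $\mu\to\infty$. We use this scale-invariant current throughout. It satisfies [11]

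$$
\partial\cdot J_5=\ell\,\nu+\Delta,\qquad \Delta=2i\sum_f m_f\,\bar q_f\gamma_5q_f , \tag{2.1}
$$

where the scale-invariant density $\nu$ is, in terms of operators at any large $\mu$,

$$
\nu=[1+O(\alpha)]\,\frac{\alpha}{\pi}\,\mathbf E\cdot\mathbf B+O(\alpha)\,\Delta . \tag{2.2}
$$

For a gauge-invariant operator $\mathcal O$ at the origin, the BJL definition is

$$
i[Q_5,\mathcal O]=\lim_{Q\to\infty}C_Q[\mathcal O],\qquad
C_Q[\mathcal O]=q_0\int d^4x\,e^{iq\cdot x}\,T^*J_5^0(x)\,\mathcal O , \tag{2.3}
$$

with $q=(iQ,\mathbf 0)$. Polynomials in $q$ are dropped from the covariant product $T^*$. Three tools determine this limit.

*The renormalization group.* If $\mathcal O$ has dimension $d$, the OPE reads

$$
C_Q[\mathcal O(Q)]=\sum_r Q^{\,d-d_r}\,c_r\,\mathcal O_r(Q), \tag{2.4}
$$

where quark masses are counted as part of $\mathcal O_r$. Terms with $d_r>d$ vanish as a power of $Q$, and we omit them. Terms with $d_r=d$ come from the $1/q_0$ part of the $T^*$ product, which no contact term can alter. They obey homogeneous renormalization group equations, so their $c_r$ are power series in $\alpha(Q)$ without logarithms. From now on $\alpha$ means $\alpha(Q)$ unless another scale is shown.

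*Selection rules.* The coefficients respect rotations, $C$, $P$ and the chiral symmetries of the massless Feynman rules. In particular, a chirality-flipping or flavor non-singlet quark bilinear can enter a chirally invariant product only with a factor of the mass.

*The Ward identity.* Equation (2.1) gives

$$
C_Q[\mathcal O]=i\int d^4x\,e^{iq\cdot x}\,T^*(\ell\nu+\Delta)(x)\,\mathcal O+X , \tag{2.5}
$$

where the contact term $X$ is a Lorentz-covariant polynomial in $q$. The part of $X$ that contains operators of dimension $d$ is independent of $q$. Those operators must therefore belong to the same Lorentz representation as $\mathcal O$. For an operator in any other representation, the coefficient can be computed from the integral in (2.5) alone. This replaces quark loops by tree graphs.

## 3. Simple example

The $\nu$ term in (2.5) is the first-order change of $\mathcal O$ when $\phi\,\mathbf E\cdot\mathbf B$ is added to the Lagrangian, with $\phi=(\ell\alpha/\pi)e^{iq_0t}$ at lowest order. In temporal gauge the field equations become

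$$
\partial_t(\mathbf E+\phi\mathbf B)=\mathbf D\times(\mathbf B-\phi\mathbf E)-g\,\mathbf j,\qquad \partial_t\mathbf A=-\mathbf E .
$$

Each time integration of a term proportional to $\phi$ costs a factor $1/Q$. To leading power, $\mathbf E+\phi\mathbf B$ and $\mathbf A$ are thus unchanged. For an operator built from $\mathbf E$, $\mathbf B$ and spatial covariant derivatives, the tree graph is given by

$$
\delta\mathbf E=-\frac{\ell\alpha}{\pi}\,\mathbf B,\qquad \delta\mathbf B=0,\qquad \delta\mathbf D=0 . \tag{3.1}
$$

This is the non-Abelian form of the commutator of Ref. [3].

Two checks fix its sign and normalization. Applied to $\frac12(\mathbf E^2+\mathbf B^2)$, the rule gives $-\ell\nu$. This agrees with the Heisenberg equation $i[Q_5,H]=-\ell\int d^3x\,\nu$ of the massless theory. Applied to $\mathbf E\cdot\mathbf B$, it gives

$$
i\int d^4x\,e^{iq\cdot x}\,T^*(\mathbf E\cdot\mathbf B)(x)\,(\mathbf E\cdot\mathbf B)\simeq-\mathbf B^2=-\tfrac14F^2-T_g^{00} \tag{3.2}
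$$

for the dimension-four terms. Here $T_g$, and below $T_q$, are the traceless gluon and quark energy-momentum tensors. The two terms of (3.2) reproduce the leading coefficients of Refs. [6] and [7], respectively.

## 4. The commutators of the U(1) problem

Ref. [5] writes

$$
i[Q_5,\nu]=\bar c_\Theta\,\Theta+\bar c_D\,D,\qquad i[Q_5,\Delta]=2(1+\delta)\,D ,
$$

where $\Theta=T^\mu{}_\mu$ and $D=2\sum_f m_f\bar q_fq_f$.

Both commutators are rotational scalars, even under $C$ and $P$. No operator of dimension three qualifies: $\bar q\gamma^0q$ is $C$-odd, $J_5^0$ is $P$-odd, and $\bar qq$ needs a mass. Apart from c-numbers, and after using the equations of motion, only $F^2$, $T_g^{00}$, $T_q^{00}$ and $D$ can appear. The last three stay bounded as $Q\to\infty$. The operator $F^2(Q)$ grows as $1/\alpha$, because $\Theta$ is scale invariant and contains $F^2$ with a coefficient of order $\alpha$.

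Since $\Delta$ contains a mass, only $D$ can appear in $C_Q[\Delta]$. Its coefficient is canonical at order zero, so

$$
C_Q[\Delta]=\text{c-number}+2\,[1+O(\alpha)]\,D . \tag{4.1}
$$

Next consider a graph that joins $J_5$ to a gluon bilinear and contributes at dimension four. It has at least two quark-gluon vertices. With only one, either a quark loop vanishes by color or the external fields $\bar q$, $q$, $F$ already have dimension five. Including the explicit $\alpha$ in (2.2), we obtain

$$
C_Q[\nu]=\text{c-number}+O(\alpha^2)\,\{F^2,\;T_g^{00},\;T_q^{00}\}+O(\alpha)\,D . \tag{4.2}
$$

Every operator term in (4.2) is $O(\alpha)$. Hence, for the scale-invariant current and for all quark masses,

$$
\bar c_\Theta=\bar c_D=\delta=0 . \tag{4.3}
$$

The lowest-order values in Ref. [5] contain a coupling which the BJL limit sends to zero. For the gluon condensate in the massless theory this can also be read off from Ref. [6].

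The c-numbers grow as powers of $Q$. They cancel in connected matrix elements, and in vacuum Ward identities they must be combined with the contact terms. The three constants in (4.3) thus contribute nothing to $\lambda$, in agreement with Ref. [8].

## 5. A finite anomalous commutator

The terms of section 4 vanish because they carry a net positive power of $\alpha$. We now turn to an operator whose anomalous dimension can remove that power. Define

$$
U^{ij}=E^{\langle i}B^{j\rangle},\qquad V^{ij}=\tfrac12\left(E^{\langle i}E^{j\rangle}-B^{\langle i}B^{j\rangle}\right).
$$

Since $V+iU=\frac12(E+iB)^{\langle i}(E+iB)^{j\rangle}$, these operators span the Lorentz representation $(2,0)\oplus(0,2)$. They are the lowest of the gluon transversity operators [12]. In contrast,

$$
T_g^{\langle ij\rangle}=-E^{\langle i}E^{j\rangle}-B^{\langle i}B^{j\rangle}
$$

belongs to $(1,1)$, and so does $T_q$.

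### Allowed operators

For each building block of a local operator, subtract from its dimension the largest $J_z$ it can carry. The result is 1 for a field strength, a quark field or a mass, and 0 for a covariant derivative. A gauge-invariant operator with $J_z=n>0$ contains at least two fields. Its dimension is therefore at least $n+2$, with equality only for two fields and no mass.

For $n=2$ this excludes c-numbers and all power divergences from $C_Q[U^{ij}]$. The flavor-singlet, chirally invariant candidates of dimension four are:

- $T_g$, $U$ and $V$;
- $T_q$ and its axial partner;
- the gradients of the vector and axial currents.

The commutator is even under $C$ and $P$, which leaves $T_g$, $T_q$ and $V$.

### Coefficients

The operators $T_g$ and $T_q$ are not in the Lorentz representation of $U$, so the contact term in (2.5) does not contribute to them. Neither does $\Delta$, which contains a mass. Their coefficients are those of the product of $\ell\nu$ with $U$.

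The tree graph follows from (3.1):

$$
\delta U^{ij}=-\frac{\ell\alpha}{\pi}\,B^{\langle i}B^{j\rangle}=\frac{\ell\alpha}{\pi}\left(\tfrac12T_g^{\langle ij\rangle}+V^{ij}\right).
$$

Producing $T_q$ requires two quark-gluon vertices in addition to the $\alpha$ in $\nu$. The coefficient of $V$ could receive a contact contribution, but we only need that it is $O(\alpha)$, which follows from the vertex counting of section 4. With all operators renormalized at $Q$,

$$
C_Q[U^{ij}]=\frac{\ell\alpha}{2\pi}\,[1+O(\alpha)]\,T_g^{\langle ij\rangle}+O(\alpha^2)\,T_q^{\langle ij\rangle}+O(\alpha)\,V^{ij}. \tag{5.1}
$$

### The limit

We need two published one-loop results. The first is the evolution kernel of gluon transversity [13], which in units of $\alpha/2\pi$ is

$$
P_T(x)=\frac{2Nx}{(1-x)_+}+\frac{\beta_0}{2}\,\delta(1-x). \tag{5.2}
$$

Its second moment is $\beta_0/2-3N$. No other operator of dimension four lies in $(2,0)\oplus(0,2)$, so $U$ and $V$ renormalize multiplicatively. An operator with one-loop moment $P$ scales as $\alpha^{-2P/\beta_0}$. Therefore

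$$
U(Q)=\alpha^{w}\,[1+O(\alpha)]\,\hat U,\qquad w=\frac{6N}{\beta_0}-1=\frac{7N+2\ell}{11N-2\ell}>0, \tag{5.3}
$$

and likewise for $V$. This defines the scale- and scheme-independent operators $\hat U$ and $\hat V$.

The second result is the asymptotic gluon momentum fraction [14]. With $C_F=(N^2-1)/2N$, the traceless tensors satisfy

$$
T_g(Q)\to f\,T,\qquad T_q(Q)\to(1-f)\,T,\qquad f=\frac{4C_F}{4C_F+\ell}. \tag{5.4}
$$

Multiply (5.1) by $\alpha^{-w}$ and use (5.3) and (5.4). Relative to the first term, the $T_q$ term is suppressed by $\alpha$ and the $V$ term by $\alpha^w$. We find

$$
C_Q[\hat U^{ij}]=\frac{\ell f}{2\pi}\;\alpha^{\eta}\left[T^{\langle ij\rangle}+o(1)\right],\qquad \eta=1-w=\frac{4\,(N-\ell)}{11N-2\ell}. \tag{5.5}
$$

The exponent changes sign at $\ell=N$, and so

$$
i[Q_5,\hat U^{ij}]=
\begin{cases}
0, & \ell<N,\\[4pt]
\dfrac{N(N^2-1)}{\pi\,(3N^2-2)}\;T^{\langle ij\rangle}, & \ell=N,\\[10pt]
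\text{divergent as }(\ln Q)^{|\eta|}\,T^{\langle ij\rangle}, & \ell>N .
\end{cases} \tag{5.6}
$$

Every higher-loop contribution carries an extra power of $\alpha(Q)$, so (5.6) is exact. The three cases are not an effect of our normalization, because $U(\mu)$ at any fixed $\mu$ is a finite multiple of $\hat U$. For $N=\ell=3$ we have $f=16/25$, and the coefficient is $24/(25\pi)$.

### Absence of Schwinger terms

To obtain the local commutator, keep $\mathbf q\neq0$ fixed in (2.3). The dimension-four terms change only by powers of $\mathbf q/Q$, but operators of lower dimension may now appear.

There is no c-number, since a $(2,0)$ tensor cannot be built from one vector index and the momentum $q$. At dimension three, $C$ and chirality allow only $J_5^\mu$, with a coefficient $Q$ times a function of $\mathbf q/Q$. The term of order zero in $\mathbf q$ cannot have spin two. The only term of first order is $q^{\langle i}J_5^{j\rangle}$, which has the wrong parity. The remainder is $O(\mathbf q^2/Q)$ up to logarithms.

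The limit is therefore independent of $\mathbf q$. This establishes (1.1).

## 6. Anomalous sum rules

In this section $N=\ell=3$. As usual for equal-time sum rules, a spectral integral means the $Q\to\infty$ limit of the corresponding dispersion integral. It equals the ordinary integral whenever the latter converges.

### Hadrons

For a hadron of momentum $P$ and $q=(\omega,\mathbf q)$, let

$$
\sigma^{ij}(\omega,\mathbf q)=\frac{i}{2\pi}\int d^4x\,e^{iq\cdot x}\,\langle P|\,[J_5^0(x),\hat U^{ij}(0)]\,|P\rangle .
$$

With covariant normalization, $\langle P|T^{\mu\nu}|P\rangle=2P^\mu P^\nu$. Equation (1.1) then gives

$$
\int_{-\infty}^{\infty}d\omega\;\sigma^{ij}(\omega,\mathbf q)=\frac{48}{25\pi}\,P^{\langle i}P^{j\rangle}. \tag{6.1}
$$

The right-hand side is the same for every hadron, polarization, $\mathbf q$ and choice of the three quark masses. Canonical commutators would give zero.

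### Matter in equilibrium

Consider an isotropic equilibrium state at $\theta=0$, with energy density $e$ and pressure $p$. Define the retarded correlator

$$
G^{ij}(q)=i\int d^4x\,e^{iq\cdot x}\,\theta(x^0)\,\langle[\hat U^{ij}(x),\nu(0)]\rangle .
$$

Only operators in Lorentz representations $(j,j)$ have expectation values in such a state. Their coefficients are built from $q$ and lie in representations $(k,k)$. The product contains $(2,0)$ only if $j=k\geq1$. This has three consequences:

- The vacuum correlator vanishes, and scalar condensates do not contribute.
- There is no contact term, since it would need two powers of $q$ and an operator of dimension at least four.
- The leading operators are $T_g$ and $T_q$. An operator of dimension $d>4$ contributes $q^{\langle i}q^{j\rangle}\,O(Q^{2-d})$, up to logarithms.

The coefficient of $T_q$ is again one order higher than that of $T_g$, so we need only the tree graph at $\mathbf q\ne0$. The source $\phi=(\alpha/\pi)e^{-iq\cdot x}$ induces a charge density $-\nabla\phi\cdot\mathbf B$ and a current $\dot\phi\,\mathbf B+\nabla\phi\times\mathbf E$. At dimension four the background fields can be taken constant, and Maxwell's equations give

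$$
\begin{aligned}
\delta\mathbf E&=\frac{\phi}{\mathbf q^2-q_0^2}\left[q_0^2\,\mathbf B-q_0\,\mathbf q\times\mathbf E-\mathbf q\,(\mathbf q\cdot\mathbf B)\right],\\
\delta\mathbf B&=\frac{\phi}{\mathbf q^2-q_0^2}\left[\mathbf q^2\,\mathbf E+q_0\,\mathbf q\times\mathbf B-\mathbf q\,(\mathbf q\cdot\mathbf E)\right].
\end{aligned}
$$

In an isotropic state only the last term of each bracket contributes to the symmetric traceless part, so

$$
\langle\delta U^{ij}\rangle=\frac{\phi}{q_0^2-\mathbf q^2}\;\frac23\,\langle T_g^{00}\rangle\,q^{\langle i}q^{j\rangle}.
$$

By (5.4), $\langle T_g^{00}\rangle\to\frac34f\,(e+p)$. The factor $\alpha$ in $\phi$ cancels against (5.3), and

$$
\lim_{Q\to\infty}Q^2\,G^{ij}(iQ,\mathbf q)=-\frac{8}{25\pi}\,(e+p)\,q^{\langle i}q^{j\rangle}. \tag{6.2}
$$

Time reversal makes the spectral function $\rho^{ij}={\rm Im}\,G^{ij}$ odd in $\omega$. Hence

$$
G^{ij}(iQ,\mathbf q)=\frac2\pi\int_0^\infty d\omega\,\frac{\omega\,\rho^{ij}(\omega,\mathbf q)}{\omega^2+Q^2},
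$$

and (6.2) becomes

$$
\int_0^\infty d\omega\;\omega\,\rho^{ij}(\omega,\mathbf q)=-\frac{4}{25}\,(e+p)\,q^{\langle i}q^{j\rangle}. \tag{6.3}
$$

This holds at any temperature and baryon density, and it requires no vacuum subtraction. For general $\ell$ the expression in (6.2) carries the factor $\alpha^\eta$. The moment therefore vanishes for one or two flavors and diverges for four or more.

## 7. Conclusions

We have carried out the BJL limit for commutators of the singlet axial charge, including the running of the coupling and of the operators. The three constants of Ref. [5] are zero. Non-canonical commutators do survive elsewhere, and for $\ell=N$ one of them is finite and exactly known. Because it is proportional to the energy-momentum tensor, the sum rules (6.1) and (6.3) involve only the momentum of the target or the enthalpy of the medium.

These results rest on the OPE and on the quoted one-loop anomalous dimensions. The finite case refers to the theory with exactly three flavors, as used in $2+1$ flavor lattice calculations. Adding heavier quarks makes the strict limit diverge, according to (5.6). The finite limit is approached slowly, since the corrections to (5.4) fall as $\alpha^{50/81}$. At moderate $Q$ it is better to keep $T_g(Q)$, as in (5.1).

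## Appendix

Here we extend section 5 to all even spins $n$, working with forward matrix elements so that total derivatives drop out. Let $\mathbf e=(1,i,0)$, and write $E=\mathbf e\cdot\mathbf E$, $B=\mathbf e\cdot\mathbf B$ and $d=i\,\mathbf e\cdot\mathbf D$. Define

$$
\begin{aligned}
U_n&=\tfrac12\left(E\,d^{\,n-2}B+B\,d^{\,n-2}E\right),\\
V_n&=\tfrac12\left(E\,d^{\,n-2}E-B\,d^{\,n-2}B\right),\\
G_n&=-E\,d^{\,n-2}E-B\,d^{\,n-2}B .
\end{aligned}
$$

The first two are gluon transversity operators, in the representation $(\frac n2+1,\frac n2-1)$ and its conjugate. The third is the usual twist-two gluon operator, in $(\frac n2,\frac n2)$, contracted with the null vector $(0,\mathbf e)$. Let $\Sigma_n$ be its singlet quark partner.

All four operators have $J_z=n$ and dimension $n+2$. The counting of section 5, together with $C$, $P$ and chirality, allows only $G_n$, $\Sigma_n$ and $V_n$ in $C_Q[U_n]$. The argument leading to (5.1) is unchanged, and gives

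$$
C_Q[U_n]=\frac{\ell\alpha}{2\pi}\,[1+O(\alpha)]\,G_n+O(\alpha^2)\,\Sigma_n+O(\alpha)\,V_n . \tag{A.1}
$$

Let $S_n=\sum_{k=1}^n1/k$. The $n$-th moment of (5.2) is $P_T=\beta_0/2-2NS_n$. The pair $(\Sigma_n,G_n)$ evolves with the matrix [14]

$$
\begin{aligned}
P_{qq}&=C_F\Big[\frac32+\frac1{n(n+1)}-2S_n\Big], &
P_{qg}&=\frac{\ell\,(n^2+n+2)}{n(n+1)(n+2)},\\
P_{gq}&=\frac{C_F\,(n^2+n+2)}{(n-1)n(n+1)}, &
P_{gg}&=P_T+\frac{2N}{n(n-1)}+\frac{2N}{(n+1)(n+2)} .
\end{aligned}
$$

The off-diagonal entries are positive. The larger eigenvalue $P_+$ therefore exceeds both $P_{qq}$ and $P_{gg}$, and its eigenvector has a non-zero gluon component. It follows that

$$
\hat G_n=\lim_{Q\to\infty}\alpha^{2P_+/\beta_0}\,G_n(Q)
$$

is a finite, non-zero operator. Since $P_+>P_{gg}>P_T$, the $V_n$ term in (A.1) is subleading. With $\hat U_n=\lim_{Q\to\infty}\alpha^{2P_T/\beta_0}U_n(Q)$, we obtain

$$
C_Q[\hat U_n]=\frac{\ell}{2\pi}\,\alpha^{\eta_n}\left[\hat G_n+o(1)\right],\qquad
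\eta_n=\frac{2}{\beta_0}\left(\beta_0-2NS_n-P_+\right). \tag{A.2}
$$

For $n=2$ we have $P_+=0$, and (A.2) reduces to (5.5).

Put $h_n=2NS_n+P_{qq}$. Because $P_+>P_{qq}$, the commutator diverges whenever $h_n\geq\beta_0$. At large spin $h_n\sim2(N-C_F)\ln n$. For every $N$ and every $\ell\geq1$, all but finitely many of these commutators are therefore infinite.

For $N=3$ the classification can be completed. Here

$$
h_n=\frac{10}{3}S_n+2+\frac{4}{3n(n+1)}
$$

increases with $n$, and $h_4=811/90>9$, $h_6=1285/126>10$, $h_8>11$. For $\ell=1,2,3$ we have $\beta_0=31/3,\ 29/3,\ 9$, and $\beta_0$ is smaller for larger $\ell$. The condition $h_n\geq\beta_0$ thus settles every case with $n\ge4$ except $(\ell,n)=(1,4)$, $(1,6)$ and $(2,4)$.

In these three cases set $x=\beta_0-h_n$ and $y=\beta_0-6S_n-P_{gg}$. Substitution gives

$$
x\geq\frac{17}{126},\qquad y\geq\frac{62}{15},\qquad P_{qg}P_{gq}<\frac15<xy .
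$$

Both eigenvalues of the matrix $(\beta_0-6S_n)\mathbf 1-P$ are then positive, so $\eta_n>0$. Together with (5.6), this gives the behavior of $[Q_5,\hat U_n]$ for all even $n$:

| flavors | zero | finite and non-zero | infinite |
|---|---|---|---|
| $\ell=1$ | $n=2,4,6$ | none | $n\geq8$ |
| $\ell=2$ | $n=2,4$ | none | $n\geq6$ |
| $\ell=3$ | none | $n=2$ | $n\geq4$ |
| $4\leq\ell\leq16$ | none | none | all $n$ |

For three colors, (1.1) is the only finite, non-zero member of this family.
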